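\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref,mathpazo}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\td}{trdeg}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Centers of piecewise linear systems in arbitrary dimension]{A characterization of centers in piecewise linear differential systems of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A36, 34C25, 37C27, 12H05}
\keywords{Piecewise linear systems, center problem, Poincar\'e half-maps, Ax--Schanuel theorem}

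\begin{abstract}
We study when the crossing periodic orbits of a piecewise linear differential system in $\R^n$ fill an open set. For two zones and orbits with two crossings, we solve this center problem in every dimension, with no assumption on the system. For any number of crossings and any polyhedral partition, we solve it under explicit conditions of observability and nonresonance. We also show that, for $n\geq3$, the crossing periodic orbits of an observable continuous system with two distinct linear pieces have measure zero.
\end{abstract}

\maketitle

\section{Introduction}

The center problem asks how to recognize, from the equations of a differential system, that its periodic orbits fill an open set. In the nonsmooth setting, the first family to be examined is
\begin{equation}\label{s1}
\dot\x=\begin{cases}X_L(\x)=A_L\x+\bb_L,& x_1\leq0,\\ X_R(\x)=A_R\x+\bb_R,& x_1\geq0,\end{cases}
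\qquad \x\in\R^n,\quad n\geq 2,
\end{equation}
with separation hyperplane $\Sigma=\{x_1=0\}$. A periodic orbit is \emph{crossing} if it meets $\Sigma$ and does so only at points where both fields cross $\Sigma$ transversally in the same direction. We call it \emph{central} if the germ of its Poincar\'e map is the identity, and we then say that the system \emph{has a center}. For $n=2$, this means that there is a crossing period annulus.

The planar problem was treated for particular configurations in \cite{BPT,FPTT,FPT,MT}, and was solved by Carmona, Fern\'andez-S\'anchez, and Novaes \cite{CFN}. Recently, Queiroz Arakaki and Panazzolo \cite{AP} bounded the order of contact of two planar half-maps in the diagonalizable case, and Xu and Yu \cite{XY} obtained the sharp bound three for the number of crossing limit cycles. For $n\geq3$ there are canonical forms \cite{CFPT02} and results on invariant cones and surfaces \cite{CFPT05,FM}, but we know of no characterization of centers. Two difficulties appear. The integral description of half-maps \cite{CF} used in \cite{CFN} is specific to the plane, and a periodic orbit may now cross $\Sigma$ any number of times.

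Our purpose is to characterize centers in every dimension, first for system \eqref{s1} and then for any number of zones. To an affine field $X(\x)=A_X\x+\bb_X$ we attach the matrix
\begin{equation}\label{M}
M_X=\begin{pmatrix}A_X&\bb_X\\0&0\end{pmatrix},
\end{equation}
and we write $M_L$, $M_R$ for those of $X_L$, $X_R$. We say that $X$ and $X'$ \emph{match along a hyperplane, with factor} $\kappa\in\R\setminus\{0\}$, if $X'=\kappa\,Q_*X$ for an affine automorphism $Q$ that fixes every point of the hyperplane. Our first result needs no hypothesis on the system.

\begin{theorem}\label{thm1}
Let $\gamma$ be a crossing periodic orbit of \eqref{s1} that meets $\Sigma$ twice and spends times $\tau_L$ and $\tau_R$ in the two zones. Then $\gamma$ is central if, and only if, one of the following holds:
\begin{enumerate}[(a)]
\item $X_L$ and $X_R$ match along $\Sigma$ with a factor $\kappa<0$;
\item they match along $\Sigma$ with a factor $\kappa>0$, and $e^{(\tau_L+\kappa\tau_R)M_L}=I$;
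\item the two Poincar\'e half-maps along $\gamma$ are affine and inverse to each other.
\end{enumerate}
Moreover, for $i\in\{L,R\}$, the half-map of $X_i$ is affine if, and only if, either the time-$\tau_i$ map of $X_i$ preserves $\Sigma$, or $\rank M_i=2$ and $\tr M_i=0$. It is then, respectively, the restriction of that map or the reflection \eqref{refl}.
\end{theorem}

Two more notions are needed for orbits with many crossings. A hyperplane $\{h=0\}$ is \emph{observable} for $X$ if the affine functions $h,Xh,\dots,X^nh$ are linearly independent. This is the usual observability condition together with the absence of equilibria on the hyperplane, and it is open and dense. The field $X$ is \emph{resonant} if $M_X$ is nilpotent, or is diagonalizable over $\C$ with \emph{all} its eigenvalues integer multiples of a single number. Thus a nonresonant field may have multiple or zero eigenvalues, and many relations among them.

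\begin{theorem}\label{thm2}
Let $n\geq3$ and let $\Sigma$ be observable for $X_L$ and $X_R$.
\begin{enumerate}[(a)]
\item Suppose that at least one of the two fields is nonresonant. Then \eqref{s1} has a center if, and only if, there is $\kappa<0$ such that:
\begin{enumerate}
\item[(C1)] on $\Sigma$, the first component of $X_R$ is a positive constant multiple of that of $X_L$;
\item[(C2)] $X_R=\kappa X_L$ at the points of $\Sigma$ where these components vanish;
\item[(C3)] $A_R$ and $\kappa A_L$ have the same characteristic polynomial.
\end{enumerate}
In this case, every crossing periodic orbit is central and meets $\Sigma$ twice.
\item Suppose that \eqref{s1} is continuous and $X_L\neq X_R$. Then, whatever the eigenvalues, there is no center, and the union of the crossing periodic orbits has Lebesgue measure zero.
\end{enumerate}
\end{theorem}

Condition (C1) excludes sliding. Conditions (C2) and (C3) say that the velocities on the tangency set and the eigenvalues of the two zones differ by the same negative factor. They are the counterparts of the planar conditions of \cite{CFN}, recalled in Proposition \ref{planar}. Together they make the system reversible, up to a constant change of time in one zone.

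We now allow any number of zones. Let $X$ be an affine field with flow $\phi$, let $\Sigma,\Sigma'$ be hyperplanes, and let $p\in\Sigma$ and $\tau\in\R$ satisfy $\phi^\tau(p)\in\Sigma'$, with $X$ transversal at both points. These data define a germ $F(\x)=\phi^{s(\x)}(\x)$ from $\Sigma$ to $\Sigma'$, where $s(p)=\tau$. We call $F$ a \emph{passage} and $s$ its \emph{flight time}. The passage is \emph{admissible} if $X$ is nonresonant and both hyperplanes are observable for $X$.

Consider a system that is affine on each cell of a locally finite polyhedral partition of $\R^n$. Crossing orbits are required to meet the boundaries of the cells only at relative interior points of facets. The Poincar\'e map of a crossing periodic orbit is
\begin{equation}\label{word}
G\circ F_m\circ\dots\circ F_1,\qquad G=\mathrm{id},
\end{equation}
where $F_j$ is a passage of a field $X_j$ from $\Sigma_{j-1}$ to $\Sigma_j$ in time $\tau_j$. There are two evident ways to shorten such a word.
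\begin{enumerate}
\item[(R1)] If the time-$\tau_j$ map $Q$ of $X_j$ sends $\Sigma_{j-1}$ onto $\Sigma_j$, delete $F_j$.
\item[(R2)] If $X_j$ and $X_{j+1}=\kappa Q_*X_j$ match along $\Sigma_j$, replace $F_{j+1}\circ F_j$ by the passage of $X_j$ from $\Sigma_{j-1}$ to $Q^{-1}\Sigma_{j+1}$ in time $\tau_j+\kappa\tau_{j+1}$.
\end{enumerate}
In both cases, each later passage $F$ is replaced by $Q^{-1}FQ$, and $G$ by $GQ$. The next theorem says that these rules account for all centers.

\begin{theorem}\label{thm3}
Let $n\geq2$ and let $\gamma$ be a crossing periodic orbit whose passages are admissible. Apply (R1) and (R2) to \eqref{word}, in any order, until neither applies. Then $\gamma$ is central if, and only if, no passage remains and $G$ is the identity on $\Sigma_0$. If some passage remains, the Poincar\'e map is not an algebraic function. If the system is continuous and $\gamma$ is central, all nearby orbits have the same period.
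\end{theorem}

Nonresonance cannot simply be omitted. A linear flow all of whose orbits are periodic shows this for Theorem \ref{thm2}(a). For Theorem \ref{thm3}, take a continuous planar system with zero traces, distinct positive determinants, and no equilibrium on $\Sigma$. For system \eqref{s1}, we leave open only the orbits with four or more crossings when observability fails, or when the system is discontinuous and both fields are resonant.

Section \ref{sec:prel} contains the preliminary material. Theorem \ref{thm1} is proved in Section \ref{sec:two} by recovering the flight time from the second derivative of a half-map; the planar theorem of \cite{CFN} is used in one case. Theorem \ref{thm3} is proved in Section \ref{sec:words}, where Ax's theorem \cite{Ax} reduces an identity of any length to one between consecutive passages. In one variable, the absence of relations among elementary maps was proved by Cohen \cite{Co} and, using Ax's theorem, by Panazzolo \cite{Pa}; Brudnyi \cite{Br} applied Cohen's result to a center problem. Our count of transcendence degrees follows the predimension method of model theory (see \cite{Ki}). Theorem \ref{thm2} is proved in Section \ref{sec:obs}.

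\section{Passages and half-maps: some preliminary results}\label{sec:prel}

\subsection{Homogeneous coordinates}
Put $N=n+1$ and $V=\R^N$, complexified when necessary. We identify $\x$ with $(\x,1)$ and denote the last coordinate by $\ell$. The letters $A,A',B$ stand for matrices of the form \eqref{M}, so that $\ell A=0$. Affine automorphisms become invertible matrices with $\ell Q=\ell$, and affine hyperplanes become linear ones. A passage extends to a homogeneous map of degree one, which is linear exactly when the passage is affine.

Given $\Sigma=\ker c$, let $k(A)$ be the dimension of the span of $c,cA,cA^2,\dots$, and put
\[
f_z(u)=ce^{uA}z,\qquad K(A)=\bigcap_{j\geq0}\ker cA^j,
\]
\[
\T(A)=\Sigma\cap\ker cA,\qquad H_s(A)=\Sigma\cap\ker ce^{sA}\quad(s\neq0).
\]
We set $H_0(A)=\T(A)$. Observability means $k(A)=N$, and it has three standard consequences. The covectors $ce^{sA}$, for $s$ in any interval, span $V^*$. The vectors that are not cyclic for $A$ lie in finitely many invariant hyperplanes, so a generic point of $\Sigma$ is cyclic. Finally,
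\begin{equation}\label{scalar}
EA=AE,\quad \ell E=\ell,\quad cE\in\C c\qquad\Longrightarrow\qquad E=I.
\end{equation}

\begin{lemma}\label{basic}
Let $k(A)\geq2$.
\begin{enumerate}[(a)]
\item Outside a closed discrete subset of $\C$ not containing $0$, the spaces $H_s(A)$ form an analytic family of codimension two. Hence an identity between entire functions of $(s,z)$ that holds on $H_s(A)$ for $s$ in an interval also holds there for all small $s$.
\item If $k(A)\geq3$, the vectors $z_0\in\T(A)$ with $cA^2z_0=2$ span $\T(A)$. Each is the initial point of an analytic curve $z(s)\in H_s(A)$, and $f_{z(s)}(u)=u(u-s)\,r(u,s)$ with $r$ analytic and $r(0,0)=1$.
\item If $k(A)\geq4$, then each of the families $\{c,cA,ce^{sA},cAe^{sA}\}$ and $\{c,cA,ce^{sA},ce^{-sA}\}$ is independent for $s$ outside a discrete set.
\end{enumerate}
\end{lemma}

\begin{proof}
The divided differences of order $j$ of $u\mapsto ce^{uA}$ are entire in the nodes, and equal $cA^j/j!$ when all nodes vanish. Apply this to the nodes $(0,s)$, $(0,s,u)$, $(0,0,s,s)$, and $(0,0,s,-s)$.
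\end{proof}

\subsection{A criterion for matching}
If $A-B=wc$ for a column vector $w$, variation of constants gives
\begin{equation}\label{duhamel}
e^{sA}z-e^{sB}z=\int_0^s e^{(s-u)B}w\,f_z(u)\,du.
\end{equation}

\begin{proposition}\label{match}
Let $k(A)\geq3$ and $k(B)\geq2$.
\begin{enumerate}[(a)]
\item If $A=B$ on $\T(A)$, then $Q^{-1}BQ=A-wc$ for some vector $w$ and some affine automorphism $Q$ fixing $\Sigma$ pointwise.
\item If $q\in\C$ and $e^{sA}=e^{qsB}$ on $H_s(A)$ for all small $s$, then $q$ is real and nonzero, and $A$ and $B$ match along $\Sigma$ with factor $1/q$.
\item If $A$ and $B=\kappa QAQ^{-1}$ match along $\Sigma$, then $B=\kappa A$ on $\T(A)$. If, in addition, $A=B$ on $\Sigma$, then $\kappa=1$ and $Q=I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $0\neq A\T(A)\subset\Sigma$. Fix $v\in\Sigma\setminus\T(A)$, so that $Av\notin\Sigma$.

(a) The covector $cB$ vanishes on $\T(A)$, so $\T(B)=\T(A)$ and $Bv\notin\Sigma$. Define $Q$ as the identity on $\Sigma$ and by $QAv=Bv$. Then $\ell Q=\ell$, and $Q^{-1}BQ$ agrees with $A$ on $\Sigma$.

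(b) Differentiating at $s=0$ along curves $z(s)\in H_s(A)$ gives $A=qB$ on $\T(A)$. Hence $q\in\R\setminus\{0\}$ and, by (a), $C:=Q^{-1}(qB)Q=A-wc$. Since $Q$ fixes $\Sigma$ pointwise, $e^{sC}=e^{sA}$ on $H_s(A)$. Along a curve as in Lemma \ref{basic}(b), formula \eqref{duhamel} yields $0=-s^3w/6+O(s^4)$. Thus $w=0$.

(c) The first assertion follows from $A\T(A)\subset\Sigma$. If $A=B$ on $\Sigma$, it gives $\kappa=1$. Then $QAv=Av$, and so $Q=I$.
\end{proof}

\subsection{Derivatives of half-maps}
Let $P(z)=e^{s(z)A}z$ be a \emph{half-map}, by which we mean a passage from $\Sigma$ to itself such that $cAz$ and $cAP(z)$ have opposite signs. Where $ds\neq0$, the level sets of $s$ are open pieces of the spaces $H_s(A)=\ker ds$. If $k(A)=2$, then $ce^{sA}$ is a multiple of $cA$ on $\Sigma$, and $s$ is constant. We have
\[
DP\,v=e^{sA}\big(v+ds(v)Az\big),\qquad v\in\Sigma.
\]
Applying $e^{sA}$ to a basis of $\Sigma$ completed with $Az$, we obtain
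\begin{equation}\label{jac}
cAP(z)\,\det DP=e^{s\tr A}\,cAz.
\end{equation}
Let $\pi:V\to\Sigma$ be the projection along $Az$. Then
\begin{equation}\label{hess}
D^2P(v,v)=ds(v)\,DP(Sv),\qquad Sv:=\pi\big(2Av+ds(v)A^2z\big).
\end{equation}
Indeed, both sides lie in $\Sigma$, and a second differentiation shows that they differ by a multiple of $e^{sA}Az\notin\Sigma$.

We say that $A$ is of \emph{conic type} if $k(A)=3$ and $cA^3=-\omega^2cA$ with $\omega^2\in\R$. Write $y_A=cA$ and $a_A=cA^2$. For $z\in\Sigma$ we then have
\[
f_z(u)=y_A(z)\frac{\sin\omega u}{\omega}+a_A(z)\frac{1-\cos\omega u}{\omega^2}.
\]
The conditions $f_z(s)=0$ and $f_z'(s)\neq f_z'(0)$ give
\begin{equation}\label{conic}
a_A/y_A=-\omega\cot(\omega s/2),\qquad y_A\circ P=-y_A,\qquad a_A\circ P=a_A.
\end{equation}
For $\omega=0$ these formulas are read as limits, so that $a_A/y_A=-2/s$.

\begin{lemma}\label{lem:conic}
Suppose that, at each point of a nonempty open set, there is $v\in\Sigma$ with $ds(v)=1$ and $D^2P(v,v)=0$. Then $A$ is of conic type.
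\end{lemma}

\begin{proof}
By \eqref{hess}, $Sv=0$. Hence $z_*=2v+Az-\alpha z$ lies in $\ker A$ for some $\alpha$. Since $DP\,v\in\Sigma$, we have $ce^{sA}v=-f_z'(s)$, and therefore
\[
0\neq f_z'(0)=cz_*=ce^{sA}z_*=-f_z'(s).
\]
By Lemma \ref{basic}(a), $f_z'(0)+f_z'(s)=0$ on $H_s(A)$ for all small $s$. The expansion
\[
\tfrac s2\big(f'(0)+f'(s)\big)-\big(f(s)-f(0)\big)=\tfrac{s^3}{12}f'''(0)+O(s^4)
\]
shows that $cA^3$ vanishes on $\T(A)$, so it is a combination of $c$ and $cA$. Evaluating at $z_*$, we see that the coefficient of $c$ is zero. Finally, $k(A)\geq3$ because $s$ is not constant.
\end{proof}

\begin{proposition}\label{affine}
The half-map $P$ is linear if, and only if, either $s$ is constant, or $\rank A=2$ and $\tr A=0$. In the latter case $\Sigma\cap\im A$ is a line $\R v$, and
\begin{equation}\label{refl}
P(z)=z-2\,\frac{cAz}{cAv}\,v.
\end{equation}
\end{proposition}

\begin{proof}
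Suppose that $P$ is linear and $ds\neq0$ at $z$. Then $S=0$ by \eqref{hess}. Since $V=\Sigma+\R Az$, the image of $A$ is spanned by $Az$ and $A^2z$. By Lemma \ref{lem:conic}, the map induced by $A$ on $V/K(A)$ has rank two and trace zero. Hence $\rank A=2$, $A$ vanishes on $K(A)$, and $\tr A=0$.

Conversely, $P$ is clearly linear if $s$ is constant. If $\rank A=2$ and $\tr A=0$, then $A^2$ is scalar on $\im A$. It follows that both $P(z)-z=\int_0^se^{uA}Az\,du$ and $A(P(z)+z)$ are multiples of $e^{sA/2}Az$. The first vector is nonzero and lies in $\Sigma\cap\im A$. Thus $cA(P(z)+z)=0$, and \eqref{refl} follows.
\end{proof}

\subsection{Known results}
The first statement is the necessity part of \cite[Theorem 1]{CFN}, written in the canonical form of \cite{FPT}.

\begin{proposition}\label{planar}
If $n=2$ and \eqref{s1} has a crossing period annulus, then a homeomorphism that is affine on each zone brings the two fields to the form $\dot x=T_ix-y$, $\dot y=D_ix-a_i$, $i\in\{L,R\}$, where
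\[
\sgn T_R=-\sgn T_L,\qquad a_RT_L=a_LT_R,\qquad T_L^2D_R=T_R^2D_L.
\]
\end{proposition}

Thus either both traces vanish, or the canonical fields match with factor $\kappa=T_R/T_L<0$ through $(x,y)\mapsto(x/\kappa,y)$. In the second case the two flight times are proportional.

\begin{proposition}[Ax]\label{ax}
Let $\xi=(\xi_1,\dots,\xi_r)$ be local holomorphic coordinates, and let $f_1,\dots,f_p$ be holomorphic germs that are linearly independent over $\Q$ modulo constants. Then $\C(\xi,f_1,\dots,f_p,e^{f_1},\dots,e^{f_p})$ has transcendence degree at least $p$ over $\C(\xi)$.
\end{proposition}

Theorem 3 of \cite{Ax} states that $\td_\C\C(f,e^f)\geq p+\rank(\partial f_i/\partial\xi_j)$. The form above follows by adding to the $f_i$ the $r$ functions $\theta_j\xi_j$, with constants $\theta_j$ chosen to preserve independence.

\begin{proposition}\label{sections}
Let $Y$ be an irreducible complex projective variety contained in no hyperplane.
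\begin{enumerate}[(a)]
\item If $\dim Y\geq2$, a general hyperplane section of $Y$ is irreducible and spans the hyperplane \cite[Proposition 18.10]{Ha}. Its preimage under a given dominant morphism from an irreducible variety to $Y$ is irreducible \cite[Th\'eor\`eme 6.3]{Jo}.
\item If $\dim Y=1$, the monodromy group of a general hyperplane section, and hence its Galois group, is the full symmetric group \cite[Chapter III, \S1]{ACGH}.
\end{enumerate}
\end{proposition}

\begin{remark}\label{measure}
The fixed points of an analytic map other than the identity, defined on a connected open set, have measure zero. For each $m$, the crossing points of the periodic orbits with $m$ crossings are covered by countably many domains of their Poincar\'e maps. Hence a system has a center if, and only if, the union of its crossing periodic orbits is not a null set.
\end{remark}

\section{Characterization of centers with two crossings}\label{sec:two}

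Put $A=M_L$ and $B=-M_R$. An orbit with two crossings is central exactly when
\[
P(z):=e^{s(z)A}z=e^{t(z)B}z
\]
near the point where it enters the left zone. Here $s$ and $t$ are the flight times of the forward left half-map and of the backward right half-map. The main step is to compare them.

\begin{lemma}\label{sync}
If this identity holds and $P$ is not linear, then $t=qs+\beta$ for real constants $q\neq0$ and $\beta$.
\end{lemma}

\begin{proof}
Neither time is constant. By analyticity we may shrink the domain freely, so we assume that $ds$ and $dt$ do not vanish.

\smallskip\noindent\emph{Step 1: $t$ is a function of $s$.}
Suppose that $ds$ and $dt$ are independent. By \eqref{hess}, the quadratic map $D^2P$ vanishes on $\ker ds$ and on $\ker dt$. Hence $D^2P(v,v)=ds(v)\,dt(v)\,w$ for a vector $w=w(z)$, and $A$ and $B$ are of conic type by Lemma \ref{lem:conic}.

On $K(A)$ the map $DP$ equals $e^{sA}$, and on $\Sigma/K(A)$ it has eigenvalues $\pm1$ by \eqref{conic}. So $\tr DP=\tr(e^{sA}|_{K(A)})$ is a function of $s$. It is likewise a function of $t$, and hence constant. Therefore $A$ is nilpotent on $K(A)$, and $-1$ is a simple eigenvalue of $DP$. By \eqref{conic}, $y_A$ and $y_B$ are proportional on $\Sigma$.

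Now $\alpha_A=a_A/y_A$ and $\alpha_B=a_B/y_A$ are nonconstant functions of $s$ and $t$, respectively. Thus $y_A,a_A,a_B$ are independent on $\Sigma$. Choose $v,v'\in\Sigma$ at which they take the values $(0,0,1)$ and $(0,1,0)$. Then $v\in K(A)$, $v'\in K(B)$, and
\[
y_A\,D^2P(v,v')=\frac{d}{d\alpha_A}\,e^{sA}v=\frac{d}{d\alpha_B}\,e^{tB}v'.
\]
This vector depends only on $s$ and only on $t$, so it is a constant $W$. Then $e^{sA}v-\alpha_A(s)W$ is constant. Since $\alpha_A$ is meromorphic on $\C$ with a pole at $s=0$, we get $W=0$. But $D^2P(v,v')=\frac12ds(v')\,dt(v)\,w$ and $ds(v')\,dt(v)\neq0$. So $w=0$ and $P$ is linear, a contradiction.

Consequently $t=\varphi(s)$ with $\varphi'\neq0$ and, for $s$ in an interval,
\begin{equation}\label{ruling}
e^{sA}=e^{\varphi(s)B}\quad\text{on}\quad H_s:=H_s(A)=H_{\varphi(s)}(B).
\end{equation}
Intersecting these spaces gives $K(A)=K(B)=:K$, so $k(A)=k(B)=:k\geq3$. We must show that $\varphi'$ is constant. Differentiating \eqref{ruling} on $K$ gives $A=\varphi'(s)B$ there. We may therefore assume that $A$ and $B$ vanish on $K$.

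\smallskip\noindent\emph{Step 2: the case $k\geq4$.}
Let $z(s)\in H_s$ be a curve with $cAe^{s_0A}z(s_0)=0$. Differentiating $ce^{sA}z(s)=0$ shows that $z'(s_0)\in H_{s_0}$. Differentiating \eqref{ruling} along the curve then gives $(A-\varphi'(s_0)B)e^{s_0A}z(s_0)=0$. In other words, $A=\varphi'(s)B$ on $\T(A)\cap H_{-s}$.

The same argument, applied to the identity $e^{-sA}=e^{-\varphi(s)B}$ on $H_{-s}$, gives $A=\varphi'(s)B$ on $\T(A)\cap H_s$. For generic $s$ these two spaces span $\T(A)$, by Lemma \ref{basic}(c). Since $A\neq0$ on $\T(A)$, the function $\varphi'$ is constant.

\smallskip\noindent\emph{Step 3: the case $k=3$.}
Choose $z(s)\in H_s$, not identically zero modulo $K$, whose entries are exponential polynomials. If $m$ is a complex eigencovector of $B$ on $V/K$, with eigenvalue $\mu$, then
\[
e^{\mu\varphi(s)}=R_m(s):=\frac{m\,e^{sA}z(s)}{m\,z(s)}.
\]
The denominator is not identically zero, because the $z(s)$ span $\Sigma/K$ and $m\notin\C c$. When $\mu\neq0$, the function $\varphi'=R_m'/(\mu R_m)$ extends meromorphically to $\C$ with at most simple poles. If it has no poles, then $R_m$ is an entire function of order at most one without zeros, and $\varphi'$ is constant by Hadamard's theorem.

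Suppose also that there is a \emph{Jordan chain}, that is, an eigencovector $m_0$ of $B$ on $V/K$, with any eigenvalue $\mu_0$, and a covector $m_1$ on $V$ with $m_1B=\mu_0m_1+m_0$. Then
\[
\varphi(s)=\frac{m_1e^{sA}z(s)}{m_0e^{sA}z(s)}-\frac{m_1z(s)}{m_0z(s)}
\]
is itself meromorphic, so $\varphi'$ has no simple poles. Hence a Jordan chain together with a nonzero eigenvalue on $V/K$ forces $\varphi'$ to be constant.

Assume first that $B$ is invertible on $V/K$. If there is no Jordan chain, then $B$ has three distinct eigenvalues there, with eigencovectors $m^1,m^2,m^3$. At most one of them vanishes at a given nonzero vector of $\Sigma/K$, since this space contains no eigenvector. Given $s_0\in\C$, divide $z(s)$ by a power of $s-s_0$ so that its class in $V/K$ is holomorphic and nonzero at $s_0$. Some $m^j$ vanishes neither at $z(s_0)$ nor at $e^{s_0A}z(s_0)$, so $\varphi'$ is holomorphic at $s_0$. Thus $\varphi'$ is constant. If $A$ is invertible on $V/K$, we argue with $\varphi^{-1}$.

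Assume now that both are singular on $V/K$, and take nonzero real covectors on $V/K$ with $m_AA=0$ and $m_BB=0$. Both are invariant under $P$. They are proportional on $\Sigma$, since otherwise $P$ would be the identity modulo $K$, whereas $cA$ changes sign. Normalize them to agree on $\Sigma$ and to equal $1$ at a point of the domain of $P$. The flows of $M_L$ on the plane $\{m_A=1\}$ and of $M_R$ on the plane $\{m_B=1\}$ of $V/K$ now form a planar system. It has a crossing period annulus with flight times $s$ and $t$. By Proposition \ref{planar}, either $t/s$ is constant or both traces vanish.

In the latter case $A$ and $B$ are of conic type, with parameters $\omega_A$ and $\omega_B$. By \eqref{conic}, on $\Sigma$ the form $y_A$ is proportional to $y_B$, and $a_A$ to $a_B$. If $\omega_A=\omega_B=0$, then $t/s$ is constant. Otherwise we may suppose by symmetry that $\omega_B\neq0$, so $B$ has a nonzero eigenvalue on $V/K$. Since $B$ vanishes on $K$, its trace is zero and its rank is two or three. Rank two is excluded by Proposition \ref{affine}. Thus every covector vanishing on $K$, and in particular $m_B$, has the form $m_1B$. This is a Jordan chain, and the proof is complete.
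\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The flight time of $X_i$ is constant exactly when its time-$\tau_i$ map preserves $\Sigma$. So the assertions about affine half-maps are Proposition \ref{affine}.

Let $\gamma$ be central and suppose that (c) fails. By Lemmas \ref{sync} and \ref{basic}(a),
\begin{equation}\label{shift}
e^{sA}=e^{(qs+\beta)B}\quad\text{on } H_s(A),\text{ for all small }s.
\end{equation}
Comparing the two expressions \eqref{jac} for $\det DP$, we obtain in the same way
\[
e^{s\tr A}(cAz)(cBe^{sA}z)=e^{(qs+\beta)\tr B}(cBz)(cAe^{sA}z),\qquad z\in H_s(A).
\]
Along a curve as in Lemma \ref{basic}(b), we have $cAz=-s+O(s^2)$ and $cAe^{sA}z=s+O(s^2)$. Hence $(1+e^{\beta\tr B})\,cBz_0=0$. As $\beta$ is real, it follows that $\T(A)=\T(B)$.

By \eqref{shift} at $s=0$, the fixed space of $e^{\beta B}$ contains $\T(B)$. It is $B$-invariant, so it contains $\T(B)+B\T(B)=\Sigma$, and then $\Sigma+B\Sigma=V$. Thus $e^{\beta B}=I$. Proposition \ref{match}(b) now shows that $X_L$ and $X_R$ match with factor $\kappa=-1/q$. Moreover, $\tau_L+\kappa\tau_R=\kappa\beta$ and $e^{\kappa\beta M_L}=I$. So (a) or (b) holds.

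Conversely, (c) clearly makes $\gamma$ central. Suppose that $M_R=\kappa QM_LQ^{-1}$ with $Q$ fixing $\Sigma$ pointwise, and write $cQ=rc$. Then
\begin{equation}\label{normal}
cM_R=\kappa r\,cM_L\quad\text{on }\Sigma,
\end{equation}
so $\kappa r>0$ because $\gamma$ is crossing. In case (a), $Q$ exchanges the two zones. It maps each left arc onto a right arc with the same endpoints and opposite orientation, and the two arcs form a closed orbit. In case (b), put $t=\tau_R-(s(z)-\tau_L)/\kappa$. Then $e^{tM_R}e^{s(z)M_L}z=Qe^{(\tau_L+\kappa\tau_R)M_L}z=z$. In both cases $\gamma$ is central.\qed

\section{Characterization of centers on polyhedral partitions}\label{sec:words}

Let $A$ be nonresonant, with nilpotent part $A_{\rm nil}$ and spectral projections $\Pi_\lambda$. Let $\Omega$ be the $\Q$-span of its eigenvalues, and put $\rho=\dim\Omega\geq1$. Choose a basis $\omega=(\omega_1,\dots,\omega_\rho)$ of $\Omega$ such that each eigenvalue is $\lambda=\nu(\lambda)\cdot\omega$ with $\nu(\lambda)\in\mathbb Z^\rho$. We write the group $\Gamma=\C\times(\C^*)^\rho$ multiplicatively and define
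\[
E(\sigma,u)=e^{\sigma A_{\rm nil}}\sum_\lambda u^{\nu(\lambda)}\Pi_\lambda,\qquad
\ee(\sigma)=(\sigma,e^{\omega_1\sigma},\dots,e^{\omega_\rho\sigma}).
\]
Then $E$ is an algebraic representation of $\Gamma$ that commutes with $A$, preserves $\ell$, and satisfies $E(\ee(\sigma))=e^{\sigma A}$. Nonresonance says that $\dim E(\Gamma)\geq2$. For an observable hyperplane $\ker c$, put
\[
Z_z=\{g\in\Gamma:\ cE(g)z=0\}.
\]

\begin{lemma}\label{generic}
There is a Zariski open cone $\mathcal O\subset\C^N$, meeting every hyperplane observable for $A$, such that for $z\in\mathcal O$:
\begin{enumerate}[(a)]
\item $Z_z$ is irreducible of dimension $\rho$, and the covectors $cE(g)$, $g\in Z_z$, span the annihilator of $z$;
\item neither the coordinate $\sigma$ nor the map $g\mapsto E(g)z$ is constant on $Z_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{scalar}, the image of $g\mapsto[cE(g)]$ in the dual projective space has dimension at least two. By observability it lies in no hyperplane. Proposition \ref{sections}(a) gives (a) for general $z$. In particular, $E$ is not constant on $Z_z$, and neither is $E(g)z$ if $z$ is cyclic.

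Write $cE(\sigma,u)z=\sum_\lambda p_\lambda(\sigma)u^{\nu(\lambda)}$. If $\sigma$ is constant on the hypersurface $Z_z$, the polynomials $p_\lambda$ have a common root. There are at least two of them and, as $z$ varies, they are arbitrary polynomials of degree less than the multiplicity of $\lambda$. So (b) holds for general $z$.

The properties are invariant under scalars and under $E(\Gamma)$, so we may take $\mathcal O$ invariant. As $\Gamma$ is connected, the irreducible components of the complement of $\mathcal O$ are invariant. None of them is therefore an observable hyperplane.
\end{proof}

Being constructible, these properties persist for points of $\mathcal O$ over any algebraically closed extension of $\C$. Recall that a point of an irreducible variety defined over an algebraically closed field $L$ is \emph{generic over $L$} if its transcendence degree over $L$ is the dimension of the variety. A polynomial equation over $L$ satisfied by such a point holds on the whole variety.

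The next proposition locates any algebraic relation between two consecutive passages. Algebraic maps are allowed between the passages, for use in Section \ref{sec:obs}. The set $Z_z$ of a passage is always taken with respect to its target hyperplane.

\begin{proposition}\label{key}
Let $F_1,\dots,F_m$, $m\geq1$, be admissible passages with nonconstant flight times. Let $\psi_1,\dots,\psi_{m-1}$ be germs of analytic diffeomorphisms between hyperplanes, given by algebraic functions. Suppose that
\[
F_m\circ\psi_{m-1}\circ\dots\circ\psi_1\circ F_1
\]
is defined and algebraic. Then there is $j\in\{1,\dots,m-1\}$ with the following property. Use unprimed symbols for $F_j$ and primed ones for $F_{j+1}$, and let $\Psi$ be the Zariski closure of the graph of $\psi_j$. For a suitable basis $\omega$, there are $q\in\C$, a homomorphism of algebraic groups $\chi:\Gamma\to\Gamma'$ with $\chi(\ee(\sigma))=\ee'(q\sigma)$, and points $y,y',a$ over an extension of $\C$, such that:
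\begin{enumerate}[(a)]
\item $a$ is a generic point of $Z_y$ over the algebraic closure of $\C(y)$;
\item $(y,y')$ and $\big(E(a)y,\,E'(\chi(a))^{-1}y'\big)$ are generic points of $\Psi$ over $\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the slice $\ell=1$. Regard the initial point $x_i$ of $F_i$, its flight time $s_i$, and $g_i=\ee_i(s_i)$ as holomorphic germs in $x_1$. Each $x_i$ provides local coordinates, so it is a generic point of its hyperplane over $\C$, and Lemma \ref{generic} applies to it. Inside an algebraic closure of the field of meromorphic germs, put
\[
L_i=\overline{\C(x_1,g_1,\dots,g_i)},\qquad \Lambda_i=\C+\Omega_1s_1+\dots+\Omega_is_i.
\]
Then $x_i$ has coordinates in $L_{i-1}$, and $g_i\in Z_{x_i}$. The elements of $\Lambda_i$ and their exponentials lie in $L_i$. By Proposition \ref{ax},
\begin{equation}\label{lower}
\td_{L_0}L_i\geq\dim_\Q\Lambda_i/\C.
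\end{equation}

\noindent\emph{Step 1: the first dependent time.}
Call $i$ \emph{free} if $\Omega_is_i\cap\Lambda_{i-1}=0$. The index $1$ is free, since $s_1$ is not constant. We always have $\td_{L_{i-1}}L_i\leq\dim Z_{x_i}=\rho_i$. So, if $1,\dots,i$ are free, then equality holds in \eqref{lower} and $g_i$ is generic in $Z_{x_i}$ over $L_{i-1}$. By Lemma \ref{generic}(b), neither $s_i$ nor the endpoint $E_i(g_i)x_i$ is then defined over $L_{i-1}$. The last endpoint is defined over $L_0$ by hypothesis. Hence there is a first index $j+1$ that is not free.

Write $s=s_j$, $t=s_{j+1}$, $g=g_j$, $g'=g_{j+1}$, $x=x_j$, $y=E(g)x$, and $y'=\psi_j(y)$. Let $\ker c_0$ and $\ker c'$ be the source and the target of $F_{j+1}$.

\smallskip\noindent\emph{Step 2: $\Omega't\subset\Lambda_j$.}
The space $\Omega''=\{\eta\in\Omega':\eta t\in\Lambda_j\}$ is nonzero, so $t\in L_j$. Suppose that $\Omega''\neq\Omega'$, and let $\eta_1,\dots,\eta_p$ be a basis of a complement. By Proposition \ref{ax} and the equality in \eqref{lower} for $i=j$, the functions $e^{\eta_1t},\dots,e^{\eta_pt}$ are algebraically independent over $L_j$.

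Let $\Pi$ be the sum of the spectral projections of $A'$ with eigenvalue in $\Omega''$. Then $\Pi\neq I$, and $\Pi\neq0$ because $0$ is an eigenvalue. Expand the equation $c'e^{tA'}y'=0$ over $L_j$ in monomials, with rational exponents, in the $e^{\eta_it}$. Its constant term must vanish, and so
\[
c'e^{tA'}\Pi y'=0,\qquad c'e^{tA'}(I-\Pi)y'=0.
\]
Fix a value of $t$ near a point where $dt\neq0$. The corresponding points $y'$ span a subspace of codimension two in $V$, contained in $\ker c_0$. The two covectors above are independent and annihilate this subspace, so $c_0$ is a combination of them. Since $c_0\Pi\neq0$ by observability, $c'e^{tA'}\Pi$ is a multiple of $c_0\Pi$ for an open set of values of $t$. The covectors $c'e^{tA'}$ span $V^*$, so $\rank\Pi=1$. Likewise $\rank(I-\Pi)=1$. This contradicts $N\geq3$.

\smallskip\noindent\emph{Step 3: the homomorphism.}
By Step 2, for each nonzero $\eta\in\Omega'$ there is $\theta(\eta)\in\Omega$ with $\eta t-\theta(\eta)s\in\Lambda_{j-1}$. Since $s\notin L_{j-1}$, the quotient $q=\theta(\eta)/\eta$ does not depend on $\eta$. Thus
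\[
q\Omega'\subset\Omega,\qquad \Omega'(t-qs)\subset\Lambda_{j-1}.
\]
Divide the basis $\omega$ by a positive integer, so that each $q\omega_i'$ becomes an integer combination of its elements. This changes neither the fields $L_i$ nor the conclusions of Step 1. These combinations, together with $\sigma\mapsto q\sigma$, define $\chi$. We have $g'=\chi(g)h$, where $h=\ee'(t-qs)$ is defined over $L_{j-1}$. Hence
\begin{equation}\label{rel}
c'E'(\chi(g)h)\,y'=0.
\end{equation}

\noindent\emph{Step 4: a second generic point.}
In a larger algebraically closed field, choose $\tilde g\in Z_x$ generic over $L_j$. As $Z_x$ is irreducible, there is an embedding $\iota$ of $L_j$ into that field that fixes $L_{j-1}$ and sends $g$ to $\tilde g$. The element $a=\tilde gg^{-1}$ is generic in $Z_y=g^{-1}Z_x$ over $L_j$, which gives (a). Moreover, $\iota(y)=E(a)y$. Applying $\iota$ to \eqref{rel}, we get
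\[
c'E'(g')\,w=0,\qquad\text{where } w:=E'(\chi(a))\,\iota(y').
\]

Let $L=\overline{\C(y)}=\overline{\C(y')}$. The vector $w$ is algebraic over $L(a)$, because $\iota(y')$ is algebraic over $\C(\iota(y))$. Proposition \ref{ax}, applied to $F_{j+1}$ alone, shows that $g'$ is generic in $Z'_{y'}$ over $L$. Now $a$ has the same transcendence degree over $L$ as over $L_j$, so $L(a)$ and $L_j$ are algebraically independent over $L$. Hence $g'$ remains generic over $\overline{L(a)}$.

It follows that $c'E'(\cdot)\,w$ vanishes on all of $Z'_{y'}$. By Lemma \ref{generic}(a), $w$ is a multiple of $y'$, and $w=y'$ because $\ell w=\ell y'=1$. The second pair in (b) is therefore $(\iota(y),\iota(y'))$, which is generic in $\Psi$ since $(y,y')$ is.
\end{proof}

\begin{proposition}\label{free}
If a composition of $m\geq1$ admissible passages with nonconstant flight times is algebraic, then the fields of two consecutive passages match along their common hyperplane.
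\end{proposition}

\begin{proof}
Apply Proposition \ref{key} with every $\psi_i$ the identity. It gives $E'(\chi(a))E(a)y=y$. By \eqref{scalar}, the set
\[
\mathcal I=\{(g,z):\ E(g)\neq I,\ cz=cE(g)z=0\}
\]
is a vector bundle of rank $N-2$ over an open subset of $\Gamma$. So it is irreducible of dimension $\rho+N-1$. If $\lambda$ is a new transcendental, the point $(a,\lambda y)\in\mathcal I$ has transcendence degree $\rho+N-1$ over $\C$. Hence $E'(\chi(g))E(g)z=z$ on all of $\mathcal I$. Taking $g=\ee(s)$, we find that $e^{sA}=e^{-qsA'}$ on $H_s(A)$ for small $s$. Now apply Proposition \ref{match}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
In (R1), $F_j$ is the restriction of $Q$. In (R2), the flows satisfy $\phi_{j+1}^t=Q\phi_j^{\kappa t}$ on $\Sigma_j$, so $F_{j+1}\circ F_j$ is the new passage followed by $Q$. Thus both rules preserve the germ \eqref{word}. They also preserve admissibility, and they lower the number of passages.

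When the process stops, no flight time is constant and no consecutive fields match. If a passage remains, the germ is not algebraic by Proposition \ref{free}, and in particular it is not the identity. If none remains, the germ is $G|_{\Sigma_0}$. This proves the first two assertions.

For a continuous system, consecutive fields agree on their common hyperplane. Rule (R1) preserves this property: the map $Q$ preserves $X_j$, so $Q^{-1}_*X_{j+1}=X_j=X_{j-1}$ on $\Sigma_{j-1}$. By Proposition \ref{match}(c), rule (R2) can only be used with $\kappa=1$ and $Q=\mathrm{id}$, so it preserves the property too. Each step therefore changes the sum of the flight times by a constant. If no passage remains, the period is constant.\qed

\section{Characterization of centers of observable systems with two zones}\label{sec:obs}

Throughout this section $N\geq4$, and $\Sigma=\ker c$ is observable for both fields of \eqref{s1}. We denote their matrices by $A$ and $B$, in either order. No half-map has constant flight time $s$. Indeed, \eqref{scalar} would give $e^{sA}=I$, and $cA$ would not change sign.

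If $A$ is resonant, then $\Gamma_A=\{e^{\sigma A}:\sigma\in\C\}$ is an algebraic group isomorphic to $\C$ or $\C^*$. For $z\neq0$, the function $g\mapsto cgz$ is a nonzero polynomial or Laurent polynomial on it. We call its zeros the \emph{$A$-roots} of $z$. In particular, the half-maps of $A$ are algebraic. Two lemmas deal with the cases not covered by Section \ref{sec:words}.

\begin{lemma}\label{mixed}
If $A$ is nonresonant and $B$ is resonant, then \eqref{s1} has no center.
\end{lemma}

\begin{proof}
Given a central orbit, Proposition \ref{key} applies to the half-maps $F_i$ of $A$ and the half-maps $\psi_i$ of $B$. Write $\psi(z)=e^{t(z)B}z$ for the resulting $\psi_j$. The equation $cE'(\chi(a))^{-1}y'=0$ holds for a generic point $a$ of $Z_y$, and hence for all its points. Also $E'(\chi(a))\neq I$. Otherwise $E(a)y$ would be algebraic over $\C(y')$, contrary to Lemma \ref{generic}(b).

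These are constructible properties of the generic point $(y,y')$ of $\Psi$. So, for $z$ in a nonempty open part of the complex domain of $\psi$, we have $z\in\mathcal O$, $dt\neq0$, $E'\circ\chi\not\equiv I$ on $Z_z$, and
\[
cE'(\chi(g))^{-1}\psi(z)=0\qquad\text{for all } g\in Z_z.
\]
Fix such a $z$ and a general complex point $g\in Z_z$. By \eqref{scalar}, the spaces
\[
H=\Sigma\cap\ker cE(g),\qquad H'=\Sigma\cap\ker cE'(\chi(g))^{-1}
\]
are hyperplanes of $\Sigma$. The map $\psi$ sends a neighbourhood of $z$ in $H$ into $H'$, so $D^2\psi(v,v)\in H'=D\psi(H)$ for $v\in H$. Moreover, $H\neq\ker dt$, by Lemma \ref{generic}(a) and $N\geq4$. Hence the operator $S$ associated with $\psi$ by \eqref{hess} preserves $H$.

Thus $cE(g)|_\Sigma$ is an eigencovector of $S$ for general $g\in Z_z$. Since $Z_z$ is irreducible, these covectors all lie in one eigenspace. They span the annihilator of $z$ in $\Sigma^*$, which contains $dt$. Therefore $S$ preserves $\ker dt=H_t(B)$. For $v\in\T(B)\cap H_t(B)$ we have $Sv=2Bv$, and so $cBe^{tB}v=0$. This makes $c,cB,ce^{tB},cBe^{tB}$ dependent for an open set of values of $t$, contradicting Lemma \ref{basic}(c).
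\end{proof}

When both fields are resonant, every Poincar\'e map is algebraic. We replace transcendence by monodromy.

\begin{lemma}\label{resonant}
If $A$ and $B$ are resonant and $A-B=wc$ with $w\neq0$, then \eqref{s1} has no center.
\end{lemma}

\begin{proof}
A \emph{chain} of length $m$ consists of a point $z_0$ of the linear space $\Sigma$, generic over $\C$, and elements $g_1,\dots,g_m\neq I$, taken alternately in $\Gamma_A$ and $\Gamma_B$, such that $z_i=g_iz_{i-1}\in\Sigma$. Its \emph{field} is $\C(z_0,g_1,\dots,g_m)$, and its \emph{continuations} are the possible elements $g_{m+1}$. For $m=0$ we specify which group comes next. Each $z_{i-1}$ is algebraic over $\C(z_i)$, so all the $z_i$ are generic. In particular, subchains and reversed chains are chains.

\smallskip\noindent\emph{Claim. Every chain has at least two continuations, and the Galois group over its field acts on them as the full symmetric group.}
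\smallskip

The claim implies the lemma. A central orbit gives a chain of holomorphic germs with $z_m=z_0$. Since $z_{m-1}$ is cyclic, $g_m$ is determined by $g_mz_{m-1}=z_0$. It is therefore fixed by the Galois group over the field of the first $m-1$ steps, which the claim forbids.

\smallskip\noindent\emph{Step 1: length zero.}
By \eqref{scalar}, the map $g\mapsto[cg]$ is injective on $\Gamma_A$. The closure of its image is an irreducible curve contained in no hyperplane, of some degree $d\geq N-1\geq3$. By Proposition \ref{sections}(b), the $A$-roots of a generic $z\in V$ have Galois group $\mathfrak S_d$. Adjoin one root $g_0$. Then $z_0=g_0z$ is generic in $\Sigma$, and its roots are those of $z$ divided by $g_0$. The $d-1$ roots of $z_0$ other than $I$ have group $\mathfrak S_{d-1}$ over $\C(z_0,g_0)$, and hence over $\C(z_0)$. The same holds for $B$.

\smallskip\noindent\emph{Step 2: the induction.}
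Let $m\geq1$ and assume the claim for lengths less than $m$. By symmetry, suppose that $g_1\in\Gamma_A$. Let $L$ be the field of the subchain from $z_1$ to $z_m$. Let $L^-$ be the extension generated by the $A$-roots of $z_1$, and let $L^+$ be the one generated by the continuations at $z_m$. By induction, each has a full symmetric group over $L$.

It suffices to find an automorphism of $L^-L^+$ that fixes $L^+$ and acts as a transposition on the $A$-roots of $z_1$. Indeed, $\mathrm{Gal}(L^-L^+/L^+)$ is then a normal subgroup of $\mathrm{Gal}(L^-/L)$ containing a transposition, so it is the whole group. Hence $L^-\cap L^+=L$, and adjoining $g_1$ does not change the group of $L^+$.

By induction, chains of length $m-1$ that start with the same group are conjugate over $\C$. So we need only exhibit one chain from $z_1$ to $z_m$ with two properties. First, the chain and all its continuations are holomorphic functions of $z_1$ on a ball of $\Sigma$. Second, a loop in that ball acts as a transposition on the $A$-roots of $z_1$.

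\smallskip\noindent\emph{Step 3: rescaling at the point of highest tangency.}
Define $z_*$ by $cA^iz_*=0$ for $i<n$ and $cA^nz_*=1$. This vector is cyclic, and $A^iz_*=B^iz_*$ for $i\leq n$. For $\varepsilon\neq0$ we use polynomials as coordinates on $V$, by means of
\[
p(u)=\sum_{i=0}^n p_i\frac{u^{n-i}}{(n-i)!}\quad\longmapsto\quad z=\sum_{i=0}^np_i\,\varepsilon^iA^iz_*.
\]
Then $cz=\varepsilon^np(0)$, and both $\varepsilon A$ and $\varepsilon B$ tend to $d/du$ as $\varepsilon\to0$. Thus
\[
\Phi_A(u)=\varepsilon^{-n}ce^{\varepsilon uA}z,\qquad \Phi_B(u)=\varepsilon^{-n}ce^{\varepsilon uB}z
\]
are holomorphic in $(\varepsilon,p,u)$ and equal $p(u)$ at $\varepsilon=0$.

Being cyclic, $z_*$ has the full number $d$ of $A$-roots, counted with multiplicity. So, if $p_0\neq0$ and $\varepsilon$ is small, all $A$-roots of $z$ lie near those of $z_*$. If $e^{\sigma A}$ is a root of $z_*$ of multiplicity $\mu$, Taylor's formula gives
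\[
\varepsilon^{-\mu}\,ce^{(\sigma+\varepsilon u)A}z\longrightarrow f_{z_*}^{(\mu)}(\sigma)\,p^{(n-\mu)}(u).
\]
Here $\mu<n$ unless $e^{\sigma A}=I$, because $\mu\geq n$ forces $e^{\sigma A}z_*\in\C z_*$. The same holds for $B$.

Take
\[
p^\circ(u)=u(u-1)^2\prod_{i=2}^{n-2}(u-i),\qquad p^\bullet(u)=p^\circ(u+1).
\]
By Rolle's theorem, the derivatives of orders $1,\dots,n-1$ of these polynomials have only simple roots. Hence, for $p$ near $p^\circ$ or $p^\bullet$ and $\varepsilon$ small, all $A$-roots and $B$-roots of $z$ are simple, except possibly for the pair coming from the double root.

\smallskip\noindent\emph{Step 4: construction of the chain.}
The critical value of $\Phi_A$ near $u=1$ is holomorphic in $(\varepsilon,p)$. It vanishes at $(0,p^\circ)$, where its differential in $p$ is evaluation at $1$. For small $\varepsilon\neq0$, its zero set is therefore a smooth hypersurface of $\Sigma$, and a small loop around it transposes exactly two $A$-roots. Choose a point $\hat z$ of this hypersurface whose coordinate tends to $p^\circ$ as $\varepsilon\to0$.

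By observability, $ce^{\sigma B}w=\alpha\sigma^j+O(\sigma^{j+1})$ for some $j\geq0$ and $\alpha\neq0$. At $\hat z$, formula \eqref{duhamel} gives, locally uniformly in $u$,
\[
\Phi_A(u)-\Phi_B(u)=\alpha\varepsilon^{j+1}\left(\int_0^u(u-v)^jp^\circ(v)\,dv+o(1)\right).
\]
So the critical value of $\Phi_B$ near $1$ is
\[
-\alpha\varepsilon^{j+1}\left(\int_0^1(1-v)^jp^\circ(v)\,dv+o(1)\right).
\]
It is nonzero, since $p^\circ$ has constant sign on $(0,1)$. Thus all $B$-roots of $\hat z$ are simple. This settles the case $m=1$, on a small ball centered at $\hat z$.

For $m\geq2$, let $g_2$ be one of the two $B$-roots with $u$ near $1$. The coordinate of $z_2$ is then close to $p^\bullet$, which has a double root at $0$. For $p$ near $p^\bullet$ with $p(0)=0$, each of $\Phi_A(u)/u$ and $\Phi_B(u)/u$ has a simple zero near $0$. This zero is holomorphic in $(\varepsilon,p)$, vanishes at $(0,p^\bullet)$, and is nonzero off the tangency set. Use these zeros to define $g_3,\dots,g_m$.

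Since $m$ is fixed, the coordinates of $z_2,\dots,z_m$ all stay close to $p^\bullet$ if $\varepsilon$ and the ball are small enough. The continuations at $z_m$ are the zero just described and other roots that are simple. They are all holomorphic on the ball, as Step 2 requires.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
(a) Suppose that there is a center. By Lemma \ref{mixed}, both fields are nonresonant. By Proposition \ref{free}, they match along $\Sigma$, say $M_R=\kappa QM_LQ^{-1}$. The Poincar\'e map is then $z\mapsto e^{\theta(z)M_L}z$, where $\theta$ is the total left flight time plus $\kappa$ times the total right one. If $\kappa>0$, then $\theta>0$, and a cyclic fixed point $z$ gives $e^{\theta(z)M_L}=I$. This contradicts nonresonance, so $\kappa<0$. Condition (C1) follows from \eqref{normal} and the existence of crossing points. Condition (C2) follows from Proposition \ref{match}(c), and (C3) from similarity.

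Conversely, assume (C1)--(C3), and put $A=M_L$ and $B=M_R/\kappa$. The covectors $c,cA,cA^2,\ell$ are independent, since multiplying a relation by $A$ gives one among $cA,cA^2,cA^3$. In particular, $\T(A)$ is spanned by its points with $\ell=1$, and (C2) says that $A=B$ on $\T(A)$. By Proposition \ref{match}(a), $Q^{-1}BQ=A-wc$. Now
\[
\det(\lambda I-A+wc)=\det(\lambda I-A)\,\big(1+c(\lambda I-A)^{-1}w\big).
\]
So (C3) gives $cA^jw=0$ for all $j$, that is, $w=0$. The fields therefore match with factor $\kappa$.

By (C1) and \eqref{normal}, $Q$ exchanges the two zones. As in the proof of Theorem \ref{thm1}, every left arc with transversal endpoints closes up to a central orbit with two crossings. Every crossing periodic orbit contains such an arc. Finally, such arcs exist: apply Lemma \ref{basic}(b), with small $s>0$, to a point $z_0\in\T(A)$ with $cA^2z_0=2$ and $\ell z_0=1$.

(b) Continuity means that $M_L-M_R=wc$, and here $w\neq0$. By Proposition \ref{match}(c), the fields do not match. So Proposition \ref{free} excludes a center if both fields are nonresonant. Lemma \ref{mixed} excludes it if exactly one is resonant, and Lemma \ref{resonant} if both are. Remark \ref{measure} completes the proof.\qed

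\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris, \emph{Geometry of Algebraic Curves, Vol. I}, Springer, 1985.

\bibitem{Ax} J. Ax, On Schanuel's conjectures, \emph{Ann. of Math.} 93 (1971), 252--268.

\bibitem{Br} A. Brudnyi, Center problem for the group of rectangular paths, arXiv:0812.5100.

\bibitem{BPT} C. Buzzi, C. Pessoa, and J. Torregrosa, Piecewise linear perturbations of a linear center, \emph{Discrete Contin. Dyn. Syst.} 33 (2013), 3915--3936.

\bibitem{CF} V. Carmona and F. Fern\'andez-S\'anchez, Integral characterization for Poincar\'e half-maps in planar linear systems, \emph{J. Differential Equations} 305 (2021), 319--346.

\bibitem{CFN} V. Carmona, F. Fern\'andez-S\'anchez, and D. D. Novaes, A succinct characterization of period annuli in planar piecewise linear differential systems with a straight line of nonsmoothness, \emph{J. Nonlinear Sci.} 33 (2023); arXiv:2212.09063.

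\bibitem{CFPT02} V. Carmona, E. Freire, E. Ponce, and F. Torres, On simplifying and classifying piecewise-linear systems, \emph{IEEE Trans. Circuits Systems I} 49 (2002), 609--620.

\bibitem{CFPT05} V. Carmona, E. Freire, E. Ponce, and F. Torres, Bifurcation of invariant cones in piecewise linear homogeneous systems, \emph{Internat. J. Bifur. Chaos} 15 (2005), 2469--2484.

\bibitem{Co} S. D. Cohen, The group of translations and positive rational powers is free, \emph{Quart. J. Math. Oxford} 46 (1995), 21--93.

\bibitem{FPTT} E. Freire, E. Ponce, J. Torregrosa, and F. Torres, Limit cycles from a monodromic infinity in planar piecewise linear systems, \emph{J. Math. Anal. Appl.} 496 (2021), 124818.

\bibitem{FPT} E. Freire, E. Ponce, and F. Torres, Canonical discontinuous planar piecewise linear systems, \emph{SIAM J. Appl. Dyn. Syst.} 11 (2012), 181--211.

\bibitem{FM} B. R. de Freitas and J. C. Medrado, On the existence of limit cycles and invariant surfaces for sewing piecewise linear differential systems on $\R^3$, \emph{Phys. D} 442 (2022).

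\bibitem{Ha} J. Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.

\bibitem{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem{Ki} J. Kirby, The theory of the exponential differential equations of semiabelian varieties, \emph{Selecta Math.} 15 (2009), 445--486.

\bibitem{MT} J. C. Medrado and J. Torregrosa, Uniqueness of limit cycles for sewing planar piecewise linear systems, \emph{J. Math. Anal. Appl.} 431 (2015), 529--544.

\bibitem{Pa} D. Panazzolo, $\mathrm{PSL}(2,\C)$, the exponential and some new free groups, arXiv:1509.00783.

\bibitem{AP} L. Queiroz Arakaki and D. Panazzolo, On the multiplicity of crossing limit cycles of double diagonalizable piecewise linear vector fields, arXiv:2611.23230.

\bibitem{XY} Z. Xu and J. Yu, A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line, arXiv:2610.39490.

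\end{thebibliography}

\end{document}
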